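\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lk}{\operatorname{lk}}

\title{Metabolizing Bing doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cimasoni proved that Bing doubling embeds the algebraic concordance group of knots in that of 2--component boundary links, so that a knot with a boundary slice Bing double is algebraically slice. We give a short proof of this theorem by elementary linear algebra. It produces an explicit metabolizer for the knot from any metabolizer for its Bing double.
\end{abstract}

\maketitle

\section*{Introduction}

The Bing double $B(K)$ of a knot $K\subset S^3$ is a closed chain of two rings running once along $K$; see \cite{Bing} and Section~\ref{section:Bing}. A slice disc for $K$ yields slice discs for $B(K)$, and one would like to know how much can be recovered in the other direction. After Harvey \cite{Har} and Teichner had found a signature obstruction, Cimasoni answered the question completely at the level of Seifert matrices. Write $G^m(\Z)$ for the algebraic concordance group of $m$--component boundary links.

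\begin{thmintro}[Cimasoni {\cite[Theorem 2.1 and Corollary 2.2]{Cim}}]
Bing doubling induces an injective homomorphism $G^1(\Z)\to G^2(\Z)$. In particular, a knot whose Bing double is boundary slice is algebraically slice.
\end{thmintro}

The difficult point is injectivity. The proof in \cite{Cim} uses Sheiham's description \cite{She} of $G^m(\Q)$ as a Witt group of representations. It shows that doubling preserves simple objects, distinguishes their isomorphism types and preserves their endomorphism rings, and then applies Hermitian devissage and Morita equivalence.

A second approach is due to Cha, Livingston and Ruberman \cite{CLR}, who obtain the algebraic sliceness of $K$ assuming only that $B(K)$ is slice. They use a 4--fold branched cover and the satellite formula for Blanchfield pairings to find relations among the cables of $K$. To solve these relations they need an argument of Kawauchi \cite{Kaw} and the injectivity of odd cabling on $G^1(\Z)$, for which they appeal to Levine's computation of that group \cite{Lev2}. The extension to iterated doubles by Cha and Kim \cite{CK} and its simplification by Van Cott \cite{VC} both end by invoking the argument of \cite{CLR}.

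The purpose of this note is to prove Cimasoni's theorem in full, with nothing deeper behind the injectivity than the formula for the dimension of an orthogonal complement. After one substitution, the Seifert form of each component of $B(K)$ becomes the intersection pairing between two copies of the homology of a Seifert surface for $K$. This forces every metabolizer to split as a product. The linking between the two components then gives four orthogonality relations, from which we read off a metabolizer for $K$. The argument does not address the weaker geometric hypothesis of \cite{CLR}.

Section~\ref{section:Bing} describes the Seifert surfaces and Seifert matrices of a Bing double. Those constructions are Cimasoni's, as is the construction of the homomorphism; we include their proofs so that nothing has to be quoted from \cite{Cim}. Section~\ref{section:boundary} contains the precise statement of the theorem and the new proof of injectivity.

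\section{Bing doubles and their Seifert surfaces}\label{section:Bing}

Let $K$ be an oriented knot. Identify a tubular neighborhood of $K$ with $S^1\times D^2$ by the zero framing. Let $p_1,p_2,p_3,p_4$ be equally spaced points of $\partial D^2$, numbered against the direction of the positive meridian, and for $i=1,2$ let $\gamma_i$ be the diameter joining $p_i$ to $p_{i+2}$. The annuli $S^1\times\gamma_1$ and $S^1\times\gamma_2$ cross along the core circle. Cut the core into two arcs $c_1,c_2$, and let $D_i$ be a small closed disc neighborhood of $c_i$ in $S^1\times\gamma_i$. These two discs meet in two clasps, and the {\em Bing double\/} of $K$ is
\[
B(K)=\partial D_1\cup\partial D_2 .
\]
We orient it as the boundary of the surfaces constructed below.

A link is a {\em boundary link\/} if it is the boundary of a disjoint union $F_1\sqcup\dots\sqcup F_m$ of Seifert surfaces, one for each component. After a choice of bases, the pairings
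\[
H_1(F_i)\times H_1(F_j)\to\Z,\qquad (x,y)\mapsto\lk(x^+,y),
\]
where $x^+$ is the positive push-off, are given by matrices $A_{ij}$. We call the collection $\{A_{ij}\}$ a {\em Seifert matrix\/} of the link. A star denotes transposition.

\begin{prop}\label{prop:matrix}
Let $A$ be a Seifert matrix of $K$. Then $B(K)$ is a boundary link, and it has the Seifert matrix $B(A)=\{A_{ij}\}$ given by
\begin{equation}\label{BA}
A_{11}=A_{22}=\begin{pmatrix}A&A\\ A^*&A^*\end{pmatrix},\qquad
A_{12}=A_{21}^*=\begin{pmatrix}A&A\\ A^*&A\end{pmatrix}.
\end{equation}
\end{prop}

\begin{proof}
The pairs of pants $P_i=(S^1\times\gamma_i)\setminus\operatorname{int}D_i$ are disjoint, because the interiors of $D_1$ and $D_2$ cover the core. Let $V$ be a Seifert surface with matrix $A$, regarded as a surface in the exterior of $K$. Take parallel copies $V_1,\dots,V_4$ with $\partial V_j=S^1\times p_j$, each lying on the positive side of the next. Then
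\[
F_1=V_1\cup P_1\cup(-V_3)\qquad\text{and}\qquad F_2=V_2\cup P_2\cup(-V_4)
\]
are disjoint Seifert surfaces for the components of $B(K)$, and $H_1(F_i)=H_1(V_i)\oplus H_1(V_{i+2})$. The block pairing $H_1(V_j)$ with $H_1(V_k)$ is $A$ if $j<k$ and $A^*$ if $j>k$. For $j=k$ it is $A$ on $V_1,V_2$, and $A^*$ on the reversed copies $-V_3,-V_4$. Listing the copies in the order $1,3,2,4$ gives \eqref{BA}.
\end{proof}

Concordances are taken to be locally flat. A concordance $C_1\sqcup\dots\sqcup C_m\subset S^3\times[0,1]$ between boundary links is a {\em boundary concordance\/} if, for some systems of disjoint Seifert surfaces $F_i$ and $F_i'$ at its two ends, the closed surfaces $F_i\cup C_i\cup(-F_i')$ bound disjoint oriented 3--manifolds in $S^3\times[0,1]$. A link admitting a boundary concordance to the unlink is {\em boundary slice}.

\begin{prop}\label{prop:conc}
Concordant knots have boundary concordant Bing doubles.
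\end{prop}

\begin{proof}
Let $V$ and $V'$ be Seifert surfaces for concordant knots. We use two standard facts (see \cite{Lev1}, and \cite[Chapter 9]{FQ} for normal bundles and transversality in the locally flat category). The concordance has a tubular neighborhood $S^1\times D^2\times[0,1]$ extending the zero framings. In its exterior, the surface $V\cup(S^1\times p_1\times[0,1])\cup(-V')$ bounds a bicollared oriented 3--manifold $Y$.

Take parallel copies $Y_1,\dots,Y_4$ of $Y$, with $Y_j$ meeting the neighborhood in $S^1\times p_j\times[0,1]$. For $i=1,2$, the 3--manifolds $Y_i\cup(P_i\times[0,1])\cup(-Y_{i+2})$ are disjoint. Their boundaries are $F_i\cup(\partial D_i\times[0,1])\cup(-F_i')$, where $F_i$ and $F_i'$ are built from $V$ and $V'$ as above.
\end{proof}

\section{Algebraic sliceness of Bing doubles}\label{section:boundary}

We first recall the groups and maps that appear in the theorem. They are due to Levine \cite{Lev1} for knots and to Ko \cite{Ko} for links; see also \cite[Chapter 1]{She}.

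An abstract $m$--component Seifert matrix is a collection $A=\{A_{ij}\}_{i,j=1}^m$ of integral $2g_i\times 2g_j$ matrices with each $A_{ii}-A_{ii}^*$ unimodular and $A_{ji}=A_{ij}^*$ for $i\ne j$. A {\em metabolizer\/} for $A$ is a family of $g_i$--dimensional subspaces $L_i\subset\Q^{2g_i}$ such that
\[
v^*A_{ij}v'=0\qquad\text{for all $i,j$ and all $v\in L_i$, $v'\in L_j$.}
\]
If one exists, $A$ is {\em algebraically slice}. This agrees with the usual definition over $\Z$, since $L_i\mapsto L_i\cap\Z^{2g_i}$ is a bijection from subspaces of dimension $g_i$ to direct summands of rank $g_i$.

Declaring $A\sim A'$ when the block sum $A\oplus(-A')$ is algebraically slice gives an equivalence relation, whose classes form the abelian group $G^m(\Z)$ under block sum. Thus $[A]=0$ exactly when $A$ has a metabolizer. For a boundary link with at most two components, the class of a Seifert matrix depends only on the boundary concordance class of the link. This defines surjections
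\[
\psi_1\colon\mathcal C\to G^1(\Z)\qquad\text{and}\qquad\psi_2\colon\mathcal B(2)\to G^2(\Z),
\]
where $\mathcal C$ is the knot concordance group and $\mathcal B(2)$ is the set of 2--component boundary links up to boundary concordance. A knot is algebraically slice if it lies in the kernel of $\psi_1$.

\begin{thm}[Cimasoni]\label{thm:main}
{\rm(i)} The assignments $K\mapsto B(K)$ and $A\mapsto B(A)$ define a map $\mathcal C\to\mathcal B(2)$ and a homomorphism $\varphi$ which fit in a commutative square
\[
\xymatrix{
\mathcal C\ar@{->>}[d]_{\psi_1}\ar[r]&\mathcal B(2)\ar@{->>}[d]^{\psi_2}\\
G^1(\Z)\ar[r]^{\varphi}&G^2(\Z).
}
\]
{\rm(ii)} The kernel of $\varphi$ is trivial.
\end{thm}

If $B(K)$ is boundary slice, then $\varphi(\psi_1(K))=\psi_2(B(K))=0$. Hence the theorem has the following consequence.

\begin{cor}
A knot whose Bing double is boundary slice is algebraically slice.
\end{cor}

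\begin{proof}[Proof of {\rm(i)}]
We have $A_{ii}-A_{ii}^*=(A-A^*)\oplus(A^*-A)$, so $B(A)$ is a Seifert matrix whenever $A$ is. Formula \eqref{BA} commutes with change of sign and, up to reordering the bases, with block sums. If $N$ is a metabolizer for $A$, then $L_1=L_2=N\oplus N$ is a metabolizer for $B(A)$. So $\varphi$ is a well-defined homomorphism. The upper arrow is well defined by Proposition~\ref{prop:conc}, and the square commutes by Proposition~\ref{prop:matrix}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $A$ be a Seifert matrix of size $2g$, and set $H=\Q^{2g}$. Suppose that $B(A)$ has a metabolizer $L_1,L_2\subset H\oplus H$, so that $\dim L_i=2g$. For $x,y\in H$, put
\[
a(x,y)=x^*Ay,\qquad \langle x,y\rangle=a(x,y)-a(y,x).
\]
The skew-symmetric form $\langle\,,\rangle$ is non-degenerate, and the symbol $\perp$ always refers to it. Let $S\colon H\to H$ be the linear map defined by $\langle Sx,y\rangle=a(x,y)$.

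Replace the coordinates $(x,y)$ of a vector $v\in H\oplus H$ by
\[
u=x+y,\qquad w=Su-y.
\]
This substitution is invertible. For two vectors $v$ and $v'$, formula \eqref{BA} gives
\begin{equation}\label{diag}
v^*A_{ii}v'=a(x,u')+a(u',y)=a(u,u')-\langle y,u'\rangle=\langle w,u'\rangle .
\end{equation}
The matrix $A_{12}$ is obtained from $A_{11}$ by adding $A-A^*$ to the lower right block, which adds $\langle y,y'\rangle$ to the form. Therefore
\begin{equation}\label{off}
\begin{aligned}
v^*A_{12}v'&=\langle w,u'\rangle+\langle Su-w,\,Su'-w'\rangle\\
&=\langle w,w'\rangle+a(w,u')-a(u,w')+\langle Su,Su'\rangle,
\end{aligned}
\end{equation}
where we used $\langle w,u'\rangle-\langle w,Su'\rangle=\langle w,u'\rangle+a(u',w)=a(w,u')$.

Let $U_i,W_i\subset H$ be the projections of $L_i$ to the coordinates $u$ and $w$.

\medskip
\noindent{\bf Claim.} {\em In the new coordinates, $L_i=U_i\times W_i$. Moreover, $U_i=W_i^\perp$.}

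\smallskip\noindent
Indeed, $\langle W_i,U_i\rangle=0$ by \eqref{diag}, so $\dim U_i+\dim W_i\le 2g$. But $U_i\times W_i$ contains $L_i$, which has dimension $2g$. Both equalities follow.

\medskip
By the claim, the variables $u\in U_1$, $w\in W_1$, $u'\in U_2$, $w'\in W_2$ can be chosen independently, and \eqref{off} vanishes for every choice. Setting two of them equal to zero at a time, we get
\begin{equation}\label{four}
\langle W_1,W_2\rangle=0,\quad a(W_1,U_2)=0,\quad a(U_1,W_2)=0,\quad\langle SU_1,SU_2\rangle=0 .
\end{equation}
Put $U=U_1\cap U_2$ and $M=W_1+W_2+SU$.

\medskip
\noindent{\bf Claim.} $\langle M,M\rangle=0$.

\smallskip\noindent
The pairings $\langle W_1,W_2\rangle$ and $\langle SU,SU\rangle$ vanish by \eqref{four}. The first relation there also says that $W_1\subset U_2$ and $W_2\subset U_1$. The two middle relations then give $a(W_i,W_i)=0$, and so $\langle W_i,W_i\rangle=0$. Finally, if $u\in U$ and $w\in W_i$, then $u\perp w$, so that
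\[
\langle Su,w\rangle=a(u,w)=a(w,u).
\]
This vanishes by the second relation if $i=1$, and by the third if $i=2$. The claim is proved.

\medskip
It follows that $N=M^\perp$ has dimension at least $g$. Since $N\subset W_1^\perp\cap W_2^\perp=U$, we have $SN\subset M$, and hence
\[
a(N,N)=\langle SN,N\rangle=0 .
\]
In particular $\langle N,N\rangle=0$, so $\dim N=g$. Thus $N$ is a metabolizer for $A$.
\end{proof}

\begin{rem}
In the original coordinates, the metabolizer we have found is
\[
N=\{n\in U\mid u^*An=0\text{ for all }u\in U\},\qquad
U=\bigcap_{i=1,2}\{x+y\mid(x,y)\in L_i\}.
\]
The matrix $A$ is allowed to be singular, and the argument works over any field.
\end{rem}

\begin{rem}
The operator $S=I-(A-A^*)^{-1}A$ is classical; it is the action of $1-s$ in the notation of \cite{She,Cim}. The coordinate $u=x+y$ is implicit in the block congruence that precedes the representation-theoretic argument in \cite{Cim}. What is added here is the second coordinate $w$, the splitting of metabolizers that it reveals, and the construction of $N$ from that splitting.
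\end{rem}

\end{document}
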